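\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}(\Omega)}
\newcommand{\Se}{\mathrm{Self}(\Omega)}
\newcommand{\En}{\mathrm{End}_K(V)}
\newcommand{\cd}[1][\Omega]{{\mathrm{card}(#1)}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of a theorem on embeddings of coproducts,
after~de~Bruijn~and~Bergman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 1957 theorem of N.\,G.\,de~Bruijn says that for $\Omega$ infinite,
the coproduct of $2^{\cd}$ copies of the symmetric group $\Sym$ can be
embedded in $\Sym$.
G.\,M.\,Bergman proved the corresponding results for the monoid of all
maps $\Omega\to\Omega$ and for the endomorphism algebra of a vector
space with basis $\Omega$, the latter by a considerably longer argument.

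All three results are obtained here from one construction, which treats
the $2^{\cd}$ copies simultaneously.
For finite $s\subseteq\Omega$, the coproduct is made to act on words
whose letters are restrictions to $s$.
When $s$ is large enough, a reduced product, applied to the empty word,
writes out the restrictions of its own factors.
Faithfulness follows at once.
\end{abstract}

\section{Notation, and plan.}\label{S.intro}

Fix an infinite set $\Omega$ and a field $K$.
For any set $X$, we write $KX$ for the $K$-vector space with basis $X$,
and we put $V=K\Omega$.
The group of permutations of $\Omega$, the monoid of maps
$\Omega\to\Omega$, and the $K$-algebra of linear maps $V\to V$ are
denoted $\Sym$, $\Se$ and $\En$.
Our $K$-algebras are associative with~$1$, homomorphisms preserve~$1$,
and actions are on the left.
Coproducts are formed among all groups, all monoids, or all
$K$-algebras, as appropriate.

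Our goal is the main embedding theorem for these three objects in
Bergman's paper \cite[Theorem~4.2]{embed}, whose group case is due to
de~Bruijn~\cite{debruijn}.
In \S\ref{S.words} we set up a known action on words, and in
\S\ref{S.main} we use it to prove that theorem.
Those two sections call on no outside results.
Earlier proofs, and what has been borrowed from them, are discussed in
\S\ref{S.remarks}.
An appendix, \S\ref{S.big}, recovers Bergman's improvement of the number
of copies when $K$ is large.

\section{Actions on alternating words.}\label{S.words}

A coproduct of groups acts faithfully on its set of reduced words, as in
van~der~Waerden's proof of the normal form theorem~\cite{vdW}.
For our purposes that set is too large.
But one can form words just as well from the points of a small set on
which the factors act.
The linear version of this construction is the free product of spaces
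with distinguished vectors, due to Avitzour~\cite{avitzour} and
Voiculescu~\cite{voic85}; see \cite[\S\S1.6--1.9]{voic14} for its
algebraic form.
The set version underlies the free product of rooted graphs; see
\cite[\S3.3]{CTW}.

Let $C$ be a set, whose members we call {\em colors}, and let $X$ be a
set with a base point~$o$.
A {\em letter} is a pair $(c,x)$ with $c\in C$ and $x\in X-\{o\}$.
Let $W=W(C,X)$ be the set of finite words in which adjacent letters have
different colors, including the empty word~$\eps$.
Let $W_c\subseteq W$ consist of the words that do not begin with a
letter of color~$c$.
If we agree to read $(c,o)$ as $\eps$, then for each $c\in C$ the map
\begin{equation}\label{x.bij}
X\times W_c\ \longrightarrow\ W,\qquad (x,w)\ \longmapsto\ (c,x)\,w
\end{equation}
is a bijection: the pairs with $x=o$ account for $W_c$, and the others
for $W-W_c$.

When working over $K$, we regard $KW$ as a subspace of the free
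$K$-algebra on the set of letters, and extend the notation $(c,x)$
linearly to all $x\in KX$.
Then (\ref{x.bij}) gives an isomorphism $KX\otimes_K KW_c\cong KW$.

\begin{lemma}[{\rm cf.~\cite[\S1.9]{voic14}}]\label{L.write}
Let $A$ be a monoid acting on $X$, respectively a $K$-algebra acting
on $KX$.
Then there are actions $\lambda_c$ $(c\in C)$ of $A$ on $W$,
respectively on $KW$, such that
\begin{equation}\label{x.write}
\lambda_{c_1}(a_1)\cdots\lambda_{c_n}(a_n)\,\eps\ =\
(c_1,\,a_1o)\cdots(c_n,\,a_no)
\end{equation}
whenever successive $c_k$ are distinct and every $a_ko$ lies in
$X-\{o\}$, respectively in the span of $X-\{o\}$.
\end{lemma}

\begin{proof}
Let $A$ act on the first factor of $X\times W_c$, respectively
$KX\otimes_K KW_c$, and carry this action across (\ref{x.bij}).
That is, put
\[
\lambda_c(a)\bigl((c,x)\,w\bigr)\ =\ (c,ax)\,w
\qquad(x\in X,\ w\in W_c).
\]
Taking $x=o$, we see that $\lambda_c(a)\,w=(c,ao)\,w$ for all $w$ in
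$W_c$, respectively $KW_c$.
Our hypotheses place $(c_2,a_2o)\cdots(c_n,a_no)$ in $W_{c_1}$,
respectively $KW_{c_1}$, so (\ref{x.write}) follows by induction on~$n$.
\end{proof}

\section{The three embeddings.}\label{S.main}

To read the factors $a_k$ off from (\ref{x.write}), we need a base point
whose image under $a$ tells us enough about~$a$.
The inclusion map of a finite subset $s\subseteq\Omega$ will serve,
since its composite with $a$ is the restriction $a|_s$.
If we index our copies of $A$ by the subsets $r\subseteq\Omega$, the same
$s$ can be used to tell the copies apart, by giving the $r$th copy the
color $r\cap s$.

\begin{theorem}[{\rm de~Bruijn \cite{debruijn},
Bergman \cite[Theorem~4.2]{embed}}]\label{T.main}
Let $A$ be\\
\textup{(i)}~ the group $\Sym$,\\
\textup{(ii)}~ the monoid $\Se$, or\\
\textup{(iii)}~ the $K$-algebra $\En$.\\
Then the coproduct of $2^{\cd}$ copies of $A$ is embeddable in $A$.
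\end{theorem}

\begin{proof}
Let $P=\coprod_{r\subseteq\Omega}A$, and write $a^{(r)}$ for the image of
$a\in A$ under the $r$th coprojection.
Fix a point $p\in\Omega$, and let $s$ range over the finite subsets of
$\Omega$ containing~$p$.
There are $\cd$ of these.

\smallskip
{\em Cases\/ {\rm(i)} and\/ {\rm(ii)}.}
Put $B=A-\{1\}$.
By multiplying together adjacent factors from the same copy and deleting
identity factors, we can write any element of $P$ as a
{\em reduced expression}
\begin{equation}\label{x.red}
b_1^{(r_1)}\cdots\,b_n^{(r_n)}
\qquad(n\geq0,\ \ b_k\in B,\ \ r_k\neq r_{k+1}).
\end{equation}

Let $A$ act by composition on the set $X_s=\Omega^s$, and take as base
point the inclusion $o\colon s\to\Omega$, so that $ao=a|_s$.
Form the set of words $W(s)=W(C_s,X_s)$, where $C_s$ is the set of
subsets of~$s$; it has cardinality $\cd$.
By the universal property of the coproduct, $P$ has an action on $W(s)$
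in which
\begin{equation}\label{x.act}
a^{(r)}\ \text{ acts as }\ \lambda_{r\cap s}(a).
\end{equation}

Given two distinct elements of $P$, write them as reduced expressions,
and let $R$ and $D$ be the finite sets of indices $r_k$ and of elements
$b_k$ occurring in these.
Choose $s$ so large that the sets $r\cap s$ $(r\in R)$ are distinct and
the maps $b|_s$ $(b\in D\cup\{1\})$ are distinct.
In particular, $bo\neq o$ for $b\in D$.
By Lemma~\ref{L.write}, each of our expressions (\ref{x.red}) sends
$\eps$ to the corresponding word
\begin{equation}\label{x.out}
(r_1\cap s,\ b_1|_s)\,\cdots\,(r_n\cap s,\ b_n|_s).
\end{equation}
Since the letters $(r\cap s,\,b|_s)$ with $(r,b)\in R\times D$ are
distinct, the two words so obtained are distinct.
Thus $P$ acts faithfully on the disjoint union of the $W(s)$, a set of
cardinality $\cd$.
This embeds $P$ in $\Se$; and in case~(i), $P$ is a group, so its image
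lies in $\Sym$.

\smallskip
{\em Case\/ {\rm(iii)}.}
We argue in the same way, with linear independence in place of
distinctness.
This time let $B$ be a basis of the space of those $a\in A$ for which the
coefficient of $p$ in $a(p)$ is zero.
Then $B\cup\{1\}$ is a basis of $A$.
Multiplying together adjacent factors from the same copy and expanding in
this basis, we see by induction on length that the reduced expressions
(\ref{x.red}) span~$P$.

Let $A$ act by composition on the vector space $V^s$, let
$o\colon s\to V$ be the inclusion, and let $H_s$ be the space of those
$x\in V^s$ for which the coefficient of $p$ in $x(p)$ is zero.
Then $V^s=Ko\oplus H_s$, and $bo=b|_s\in H_s$ for all $b\in B$.
Let $X_s$ consist of $o$ and a basis of $H_s$, so that $KX_s=V^s$.
Again $W(s)=W(C_s,X_s)$ has cardinality $\cd$, and (\ref{x.act}) makes
$KW(s)$ a $P$-module.

Given a nonzero $u\in P$, write it as a linear combination, with nonzero
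coefficients, of distinct reduced expressions, and let $R$ and $D$ be the
finite sets of indices and of members of $B$ occurring in these.
Choose $s$ so large that the sets $r\cap s$ $(r\in R)$ are distinct and
the maps $b|_s$ $(b\in D)$ are linearly independent.
(This is possible because the span of $D$ is finite-dimensional.
If restriction to $s$ annihilates some $a\neq0$ in that span, adjoining
to $s$ a point $q\in\Omega$ with $a(q)\neq0$ lowers the dimension of the
kernel.)

By Lemma~\ref{L.write}, $u\,\eps$ is the corresponding linear combination
of the products (\ref{x.out}).
Now the span of the letters is the direct sum of the spaces
$(c,H_s)\cong H_s$, one for each color~$c$.
Hence its elements $(r\cap s,\,b|_s)$ with $(r,b)\in R\times D$ are
linearly independent.
The free $K$-algebra on the letters is the tensor algebra on that span,
so distinct monomials in these elements are linearly independent too.
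Therefore $u\,\eps\neq0$.
Thus $P$ acts faithfully on $\bigoplus_s KW(s)$, which has dimension
$\cd$, and so is isomorphic to $V$ as a vector space.
\end{proof}

\section{Remarks on earlier proofs.}\label{S.remarks}

The proof in~\cite{embed} has four stages.
The coproduct of two copies of $A$ is embedded first
\cite[Lemma~4.1]{embed}.
One passes to finitely many copies using the fact that coproducts of
embeddings are embeddings in the varieties in question, then to countably
many by \cite[Lemma~3.3]{embed}, and finally to $2^{\cd}$ by a general
result on functors \cite[Theorem~3.1]{embed}.
Most of the work lies in the first stage, where for each relation to be
excluded one designs an involution, and conjugates one copy of $A$ by it.
For $\En$ this is done in an appendix \cite[\S10]{embed}.
There one changes bases in both the algebra and the module, selects a
particular longest product of matrix units, treats diagonal matrix units
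separately, and shows by an induction with several cases that no other
term cancels the selected one.

In \S\ref{S.main}, the last three stages are replaced by the subscript
$r\cap s$ in (\ref{x.act}).
The work of the first stage disappears because all the terms of a
relation are recorded, as independent monomials, so that none has to be
selected or protected from cancellation.
Nor did we need the normal form theorems for coproducts, since only the
existence of reduced expressions was used.

Several ingredients do come from~\cite{embed}.
The device $r\mapsto r\cap s$ is used in \cite[\S\S2--3]{embed},
following de~Bruijn (for the contents of whose paper we rely on that
account); it is also familiar from Hausdorff's construction of
independent sets~\cite{hausdorff}.
Our complement to the scalars in $\En$ is the one chosen in
\cite[\S10]{embed}.

The closest earlier argument is Bergman's second proof for two copies of
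$\Sym$ \cite[\S11]{embed}.
It too uses finite powers of $\Omega$ to separate finitely many elements,
and defines actions by transport across a bijection, but these actions
are on paths in a direct product of sets.
As he shows, that construction cannot give the result for $\Se$: if
$a\neq b$ and $ac=bc$ in one factor, and $d\neq1$ belongs to another,
then $adc$ and $bdc$ act identically on paths.
The reason is that $a$ and $b$ are applied to a coordinate to which $c$
has already been applied.
In (\ref{x.write}), each factor is applied to a fresh copy of the base
point, which is why noninvertible elements cause no trouble.

The analog of Theorem~\ref{T.main} for the lattice of equivalence
relations on $\Omega$ was proved by Wehrung~\cite{wehrung}, by
lattice-theoretic methods; the present argument does not cover it.

\section{Appendix: more copies of $\En$ when $K$ is large.}\label{S.big}

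Bergman supplements Theorem~\ref{T.main}(iii) with the result below.
We include his deduction, with no claim of novelty, to show that the
proof in \S\ref{S.main} suffices for this form of the result as well.
Two standard facts will be used.
First, distinct homomorphisms from a monoid to $K^\times$ are linearly
independent over $K$ \cite[Chapter~VI, Theorem~4.1]{lang}.
Second, given two $K$-algebras with bases containing~$1$, the products of
nonidentity basis elements taken alternately from the two algebras,
including the empty product, form a basis of their coproduct
\cite[Corollary~8.2]{diamond}.

\begin{proposition}[{\rm\cite[Proposition~10.2 and the Remark following
Question~10.4]{embed}}]
The coproduct of $\cd[K]^{\cd}$ copies of $\En$ is embeddable in $\En$.
\end{proposition}

\begin{proof}
If $K$ is finite this is Theorem~\ref{T.main}(iii).
Otherwise the group $G=(K^\times)^\Omega$ has cardinality $\cd[K]^{\cd}$.
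It acts on the polynomial algebra $K[\Omega]$, a space of dimension
$\cd$, by rescaling the variables.
Each $g\in G$ acts diagonally on the monomials, through a homomorphism
from the monoid of monomials to $K^\times$ which determines~$g$.
By the first fact, we may therefore regard $G$ as a linearly independent
group of units of $A=\En$.

By Theorem~\ref{T.main}(iii), $A\amalg A$ embeds in $A$, being a retract
of the coproduct considered there.
Let $\alpha,\beta\colon A\to A\amalg A$ be the coprojections, and map
$\coprod_{g\in G}A$ to $A\amalg A$ by
$a^{(g)}\mapsto\beta(g)\,\alpha(a)\,\beta(g^{-1})$.
With $B$ as in case~(iii) above, a nonempty reduced expression
$b_1^{(g_1)}\cdots b_n^{(g_n)}$ goes to
\[
\beta(g_1)\,\alpha(b_1)\,\beta(g_1^{-1}g_2)\,\alpha(b_2)\,\cdots\,
\beta(g_{n-1}^{-1}g_n)\,\alpha(b_n)\,\beta(g_n^{-1}),
\]
in which only the two end factors can equal~$1$.
Apply the second fact, using $B\cup\{1\}$ as the first basis and a basis
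containing $G$ as the second.
It shows that distinct reduced expressions go to distinct members of a
basis of $A\amalg A$.
Since the reduced expressions span $\coprod_{g\in G}A$, our map is
one-to-one.
\end{proof}

\end{document}
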